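\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\title[Global Extension of Isoparametric Hypersurfaces]{Global Extension of Isoparametric Hypersurfaces in Analytic Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every piece of isoparametric hypersurface in a complete, simply connected, real analytic Riemannian manifold lies in a level set of a globally defined isoparametric function. No symmetry or curvature condition is assumed. As applications, we obtain topological obstructions to the local existence of isoparametric hypersurfaces in Einstein manifolds, and we classify them in all nilpotent Lie groups with left invariant metrics. The same method shows that hypersurfaces with constant first and second mean curvatures extend to complete ones.
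\end{abstract}

\section{Introduction}

Let $N^{n+1}$ be a connected Riemannian manifold. A non-constant smooth function $f$ on $N$ is \emph{isoparametric} if
\begin{equation}\label{iso}
|\nabla f|^2=b(f),\qquad \Delta f=a(f)
\end{equation}
for a smooth function $b$ and a continuous function $a$. The sets $M_+$ and $M_-$ on which $f$ attains its maximum and minimum, when non-empty, are its \emph{focal varieties}. A hypersurface $M\subset N$ is \emph{isoparametric} if, locally, $M$ and its nearby parallel hypersurfaces have constant mean curvature. Equivalently, $M$ is locally a regular level of a locally defined solution of (\ref{iso}).

Ge, Tang and Yan \cite{GTY} refined these notions. Let $H_i$ be the $i$-th elementary symmetric polynomial of the principal curvatures. Then $M$ is \emph{$k$-isoparametric} if $H_1,\dots,H_k$ are constant on each nearby parallel hypersurface. An isoparametric function $f$ is \emph{$k$-isoparametric} if the first $k$ elementary symmetric polynomials of its Hessian are continuous functions of $f$.

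The condition on a hypersurface is local. A global isoparametric function, on the other hand, governs the whole manifold: if $N$ is complete, Wang \cite{Wa} showed that the focal varieties are submanifolds and that the regular levels are tubes around them. The topological methods of the subject apply only to the global object. In spheres the two notions are linked by M\"unzner's theorem \cite{Mu} that every piece of isoparametric hypersurface lies in a level set of a homogeneous polynomial. This is the first step of his proof that the number of distinct principal curvatures is $1,2,3,4$ or $6$.

Terng \cite{Te} extended this passage from local to global to higher codimension, and the Hopf fibration carries it over to $\C P^n$ (cf.\ \cite{Do}). In $\C H^n$ \cite{DDS} and in the homogeneous $3$-manifolds $\mathbb{E}(\kappa,\tau)$ \cite{DM} it follows from explicit classifications. It is pointed out in \cite[Remark 1.1]{GTY} that the passage fails in a general Riemannian manifold, and a route to it in compact symmetric spaces, through \cite{HLO}, is described there. All these arguments depend on the symmetries of the ambient space. Our main result is that real analyticity is enough.

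\begin{thm}\label{main}
Let $N^{n+1}$ be a complete, simply connected, real analytic Riemannian manifold, and let $M$ be a connected isoparametric hypersurface of $N$, however small. Then $M$ is an open part of a regular level $M'$ of a real analytic isoparametric function $f$ defined on all of $N$. The levels of $f$ are connected and depend only on $M$. If $M$ is $k$-isoparametric, so is $f$. Moreover, $f$ can be chosen so that one of the following holds:
\begin{itemize}
\item[(i)] $|\nabla f|^2=1$, and $N$ is diffeomorphic to $M'\times\R$;
\item[(ii)] $|\nabla f|^2=4f$, and $N$ is diffeomorphic to the normal bundle of $M_-=f^{-1}(0)$;
\item[(iii)] $|\nabla f|^2=\kappa^2(1-f^2)$ with $\kappa>0$, and $N$ is the union of two disc bundles over $M_\pm=f^{-1}(\pm1)$, glued along $M'$.
\end{itemize}
In (ii) and (iii) the focal varieties have codimension at least two.
\end{thm}

Theorem \ref{main} applies to every simply connected Riemannian homogeneous space and, by \cite{DK}, to every complete simply connected Einstein manifold. It is the analogue for isoparametric hypersurfaces of Nomizu's extension theorem for local Killing fields \cite{No}. Killing fields satisfy a linear system of finite type, whereas (\ref{iso}) is nonlinear and its symbol has complex characteristics as soon as $n\geq2$. So a different proof is needed.

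\begin{rem}
Neither analyticity nor simple connectivity can be dropped. Every manifold carries a smooth metric which is flat near a point, and hence contains isoparametric hypersurfaces. In a flat torus, a piece of an irrational hyperplane lies in no regular level of a global isoparametric function.
\end{rem}

Topology now obstructs the local solvability of (\ref{iso}).

\begin{cor}\label{top}
A closed, simply connected, real analytic Riemannian manifold which contains an isoparametric hypersurface is a union of two disc bundles. In dimension four its second Betti number is at most two. In particular, no open subset of a Ricci-flat K3 surface, or of any closed simply connected Einstein $4$-manifold with $b_2\geq3$, carries an isoparametric function.
\end{cor}

The diffeomorphism types of these four-dimensional double disc bundles are listed in \cite{GR}.

Theorem \ref{main} also makes arguments at infinity available for local classification problems. We carry this out for nilpotent Lie groups. Among the non-abelian ones, the only previous classification we know of is that of Dom\'inguez-V\'azquez and Manzano \cite{DM} for the three-dimensional Heisenberg group.

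\begin{thm}\label{nil}
Let $N$ be a simply connected nilpotent Lie group with any left invariant metric, and let $\pi:N\to N/[N,N]=\R^d$ be the canonical Riemannian submersion. A connected hypersurface of $N$ is isoparametric if and only if it is an open part of the inverse image under $\pi$ of a hyperplane, a round sphere, or a cylinder $S^k(\rho)\times\R^{d-k-1}$.
\end{thm}

The method is not confined to the system (\ref{iso}). It also covers the hypersurfaces that occur in Chern's conjecture and in the problem of constant principal curvatures, both discussed in \cite{GTY}, as well as higher codimension.

\begin{thm}\label{complete}
Let $N$ be a complete real analytic Riemannian manifold.
\begin{itemize}
\item[(i)] Every connected two-sided hypersurface with constant $H_1$ and $H_2$ is an open part of a complete immersed hypersurface with the same $H_1$ and $H_2$. If its principal curvatures are constant, so are those of the extension.
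\item[(ii)] Let $F=(f^1,\dots,f^q)$ be an analytic submersion of an open subset of $N$ such that all $\langle\nabla f^\mu,\nabla f^\nu\rangle$ and $\Delta f^\mu$ are functions of $F$. Then every connected open piece of a fibre of $F$ is an open part of a complete immersed submanifold which is locally a fibre of a solution of the same equations.
\end{itemize}
\end{thm}

\begin{rem}
By (i), the local and the complete versions of these two classification problems are equivalent. We do not solve either of them. In particular, we do not decide whether every hypersurface of $\C P^n$ with constant principal curvatures is homogeneous. In (ii) we extend the individual leaves; a global foliation is obtained here only in codimension one.
\end{rem}

We conclude this section with the idea of the proof. Applying the Laplacian repeatedly to the first equation of (\ref{iso}) bounds every derivative of $f$ pointwise. This device goes back to M\"unzner \cite{Mu} and, for minimal hypersurfaces, to Simons and to Peng and Terng \cite{PT}. In a curved space the bounds obtained directly grow too fast to make the Taylor series converge. We use them only qualitatively, in two ways. First, combined with a standard argument of differential algebra (cf.\ \cite{Ko}), they show that all derivatives of $f$ are rational functions of finitely many of them. Second, they show that these rational functions are bounded on a real analytic set. After resolution of singularities a bounded quotient is holomorphic, and the maximum principle then gives the factorial estimate that we need.

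\section{A continuation theorem for overdetermined elliptic systems}

This section is local. Let $D\subset\C^d\times\C^q$ be an open polydisc centred at the origin, with coordinates $(x,y)$. Let $\cO$ be the ring of holomorphic functions on $D$ which are real at real points. Let $(g^{ij})$ be a symmetric $d\times d$ matrix and $G$ a quadratic form on $\R^{dq}$. We assume that both have coefficients in $\cO$ and are positive definite at the real points of $D$.

Let $\Omega$ be a connected real analytic manifold, $x:\Omega\to\R^d$ an analytic local diffeomorphism, and $F=(f^1,\dots,f^q):\Omega\to\R^q$ an analytic map with $(x,F)(\Omega)\subset D$. Derivatives are taken with respect to $x$, and $f^\mu_\alpha=\partial^\alpha f^\mu$. Denote by $\cA_k$ the ring of functions on $\Omega$ generated by the $\phi(x,F)$, $\phi\in\cO$, and by the $f^\mu_\alpha$ with $1\leq|\alpha|\leq k$. For $k\geq1$ put
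\[
\cA_k'=\cA_{k-1}+\sum_{\mu,\,|\alpha|=k}\cA_{k-1}\,f^\mu_\alpha .
\]
Thus $\cA'_k$ consists of the expressions which are affine in the derivatives of order $k$. Write $\cL=\sum g^{ij}(x,F)\partial_i\partial_j$. We assume that
\begin{equation}\label{sys}
\cL f^\mu\in\cA_1\quad(\mu=1,\dots,q),\qquad G(x,F)(\partial F,\partial F)\in\cA_1'.
\end{equation}

\begin{thm}\label{est}
Under the assumption (\ref{sys}) there is a constant $C$ such that
\[
|\partial^\alpha F|\leq (C|\alpha|)^{|\alpha|}\qquad\text{for all }|\alpha|\geq1
\]
at every point of $\Omega$ where $(x,F)\in\frac12D$.
\end{thm}

The essential point is that $\Omega$ is arbitrary: the estimate does not deteriorate near its boundary. We prepare the proof with three lemmas. For $k\geq1$ set
\[
E_k=\sum g^{i_1j_1}\cdots g^{i_{k-1}j_{k-1}}\,
G\big(\partial(\partial_{i_1}\cdots\partial_{i_{k-1}}F),\,\partial(\partial_{j_1}\cdots\partial_{j_{k-1}}F)\big).
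\]
This is a positive definite quadratic form in the derivatives of order $k$.

\begin{lem}\label{squares}
$E_k\in\cA'_k$ for every $k\geq1$.
\end{lem}

\begin{proof}
The case $k=1$ is part of (\ref{sys}). Note that $\partial_i\cA_k\subset\cA'_{k+1}$ and $\cA_k\cA'_{k+1}\subset\cA'_{k+1}$. Hence $\cL\cA_{k-1}\subset\cA'_{k+1}$. For $|\alpha|=k\geq1$ we also have
\[
\cL f^\mu_\alpha=\partial^\alpha(\cL f^\mu)-[\partial^\alpha,\cL]f^\mu\in\cA'_{k+1}.
\]
Indeed, $\cL f^\mu\in\cA_1$, and each term of the commutator is an element of $\cA_k$ times one derivative of order at most $k+1$. The Leibniz rule
\[
\cL(uv)=u\cL v+v\cL u+2\sum g^{ij}\partial_iu\,\partial_jv
\]
now gives
\[
\cL\cA'_k\subset\cA'_{k+1},\qquad \cL E_k-2E_{k+1}\in\cA'_{k+1}.
\]
The lemma follows by induction.
\end{proof}

Fix for each $k$ a polynomial $L_k$ over $\cO$ in variables $y^\mu_\alpha$, $1\leq|\alpha|\leq k$, affine in those with $|\alpha|=k$, which represents $E_k$ as an element of $\cA'_k$. Regard $E_k$ also as a quadratic form in these variables. Since $E_k$ is positive definite, induction on $k$ gives constants $B_k$ with the following property:
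\begin{equation}\label{bound}
\begin{minipage}{0.82\textwidth}
if $(x,y)\in\frac34\overline D$ is real and the real numbers $\eta^\mu_\alpha$ satisfy $E_k(x,y,\eta)=L_k(x,y,\eta)$ for all $k$, then $|\eta^\mu_\alpha|\leq B_{|\alpha|}$.
\end{minipage}
\end{equation}
We shall need no information on the growth of $B_k$.

Since $\Omega$ is connected, $\cA_k$ is an integral domain. Let $\cK_k$ be its field of fractions.

\begin{lem}\label{finite}
$\cK_{m}=\cK_{m-1}$ for some $m\geq2$.
\end{lem}

\begin{proof}
Order the pairs $(\mu,\alpha)$, $|\alpha|\geq1$, first by $|\alpha|$, then by $\mu$, and then lexicographically. Adding the same multi-index to two pairs preserves their order. Call $f^\mu_\alpha$ \emph{dependent} if it is algebraic over the field generated by $\cK_0$ and the derivatives preceding it.

In that case there is a polynomial $P$ over $\cA_0$, in $f^\mu_\alpha$ and its predecessors, which vanishes on $\Omega$ while $\partial P/\partial f^\mu_\alpha$ does not vanish identically. Applying $\partial^\beta$ with $\beta\neq0$, we get
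\[
\sum_{(\nu,\gamma)\leq(\mu,\alpha),\ |\gamma|=|\alpha|}\frac{\partial P}{\partial f^\nu_\gamma}\,f^\nu_{\gamma+\beta}\ \in\ \cA_{|\alpha|+|\beta|-1}.
\]
So $f^\mu_{\alpha+\beta}$ is an affine combination, over $\cK_{|\alpha|+|\beta|-1}$, of preceding derivatives of its own order.

By Dickson's lemma, there are finitely many dependent derivatives such that every other dependent derivative is obtained from one of them by differentiation. Take $m\geq2$ larger than their orders. Let $t_1,\dots,t_s$ be the derivatives of order $m$ which are not dependent. They are algebraically independent over $\cK_{m-1}$, and the vector of all derivatives of order $m$ has the form
\[
v_0+t_1v_1+\dots+t_sv_s,
\]
where the $v_i$ have entries in $\cK_{m-1}$.

Suppose $s\geq1$. Then one entry of $v_1$ equals $1$. Comparing the coefficients of $t_1^2$ in $E_m=L_m$ gives $E_m(v_1)=0$. But on a dense open subset of $\Omega$, $v_1$ is a non-zero real vector and $E_m$ is positive definite. This contradiction shows that $s=0$, which proves the lemma.
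\end{proof}

The next lemma converts boundedness into an estimate. We use two forms of Hironaka's theorem, both proved by Bierstone and Milman \cite[Theorem 0.1 and Corollary 4.9]{BM}.
\begin{itemize}
\item A closed analytic subset of a real analytic manifold is the image of a real analytic manifold under a proper analytic map.
\item If an analytic function on a real analytic manifold vanishes identically on no component, then its pull-back under a suitable proper surjective analytic map from a manifold is locally a monomial times a nowhere vanishing function.
\end{itemize}

\begin{lem}\label{division}
Let $U\subset\C^p$ be open, $Z$ a closed real analytic subset of $U\cap\R^p$, $K\subset Z$ compact, and $Q$ holomorphic on $U$ and real at real points. Then there are a compact set $K'\subset U$ and a constant $C_0$ with the following property. If $s\geq1$, $P$ is holomorphic on $U$, and $P/Q^s$ is bounded on $Z\setminus Q^{-1}(0)$, then
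\[
|P/Q^s|\leq C_0^s\,\sup_{K'}|P|\qquad\text{on }K\setminus Q^{-1}(0).
\]
\end{lem}

\begin{proof}
Apply the first result to $Z$, discard the components on which the pull-back of $Q$ vanishes identically, and apply the second. We obtain a proper analytic map $\pi:Y\to Z$ from a manifold, whose image contains $Z\setminus Q^{-1}(0)$, such that locally
\[
Q\circ\pi=\varepsilon(w)\,w^\gamma,\qquad \varepsilon\neq0.
\]
Cover the compact set $\pi^{-1}(K)$ by finitely many such charts $\{|w_i|<\delta\}$. Take them so small that $\pi$ and $\varepsilon$ extend holomorphically to a neighbourhood of the closed complex polydisc of radius $\delta$, with $\pi$ taking values in $U$ and $\varepsilon$ having no zeros. Let $K'$ be the union of the images of these closed polydiscs.

In each chart, $(P\circ\pi)/w^{s\gamma}$ is bounded at the real points where $w^\gamma\neq0$. Fix $i$ and expand $P\circ\pi$ in powers of $w_i$. The coefficients of order less than $s\gamma_i$ vanish for generic real values of the other variables, hence identically. So $P\circ\pi$ is divisible by $w^{s\gamma}$, and $(P/Q^s)\circ\pi$ is holomorphic on the polydisc. Its modulus is largest on the torus $|w_i|=\delta$, where it is at most
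\[
\big(\delta^{|\gamma|}\inf|\varepsilon|\big)^{-s}\sup_{K'}|P|.\qedhere
\]
\end{proof}

\textbf{\emph{Proof of Theorem \ref{est}.}}
Let $m$ be as in Lemma \ref{finite}. Put
\[
\cR=\cO\big[y^\mu_\alpha:1\leq|\alpha|\leq m-1\big],
\]
a ring of holomorphic functions on $D\times\C^\ell$, where $\ell$ is the number of the variables $y^\mu_\alpha$. Let $j=(x,F,f^\mu_\alpha):\Omega\to D\times\C^\ell$ be the jet map. The components of $\partial_ij$ lie in $\cK_m=\cK_{m-1}$. Hence there are $Q\in\cR$ with $Q\circ j\not\equiv0$, and vector fields $X_1,\dots,X_d$ with coefficients in $\cR$, such that
\[
(Q\circ j)\,\partial_ij=X_i\circ j .
\]
Fix an order of differentiation for each multi-index, and define $P^\mu_\alpha\in\cR$ by
\[
P^\mu_0=y^\mu,\qquad P^\mu_{\alpha+e_i}=Q\,X_iP^\mu_\alpha-2|\alpha|\,P^\mu_\alpha\,X_iQ .
\]
Put $\eta^\mu_\alpha=P^\mu_\alpha/Q^{2|\alpha|}$. By the chain rule,
\begin{equation}\label{rational}
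f^\mu_\alpha=\eta^\mu_\alpha\circ j\qquad\text{wherever }Q\circ j\neq0.
\end{equation}

For every compact $K'\subset D\times\C^\ell$ there is $C_1$ such that
\begin{equation}\label{cauchy}
\sup_{K'}|P^\mu_\alpha|\leq(C_1|\alpha|)^{|\alpha|},\qquad|\alpha|\geq1 .
\end{equation}
To see this, choose $\delta>0$ so that the closed $\delta$-neighbourhood of $K'$ lies in $D\times\C^\ell$. Let $s=|\alpha|$, and shrink this neighbourhood by $\delta/s$ at each of the $s$ steps of the recursion. By Cauchy's inequality each step multiplies the supremum by at most a constant times $s$.

Let $U=\frac34D\times\C^\ell$. Let $Z$ be the set of real points of $U$ annihilated by all $P\in\cR$ with $P\circ j\equiv0$. It is the set of real points of a complex analytic subset of $U$, so it is a closed real analytic subset. For each $k$, a power of $Q$ times $E_k(x,y,\eta)-L_k(x,y,\eta)$ is an element of $\cR$. By (\ref{rational}) this element vanishes along $j$, and therefore on $Z$. Now (\ref{bound}) shows that every $\eta^\mu_\alpha$ is bounded on $Z\setminus Q^{-1}(0)$.

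Applying (\ref{bound}) to the derivatives of $F$ themselves, we see that $j$ maps the open set $\Omega'=\{(x,F)\in\frac12D\}$ into a compact subset $K$ of $Z$. Lemma \ref{division} with $s=2|\alpha|$, together with (\ref{cauchy}), gives
\[
|\eta^\mu_\alpha|\leq(C_0^2C_1|\alpha|)^{|\alpha|}\qquad\text{on }K\setminus Q^{-1}(0).
\]
By (\ref{rational}) this is the required estimate on a dense subset of $\Omega'$. It holds on all of $\Omega'$ by continuity.\hfill$\Box$

\begin{cor}\label{cont}
Consider a system
\[
\sum g^{ij}(x,F)\,\partial_i\partial_jF=A(x,F,\partial F),\qquad G(x,F)(\partial F,\partial F)=L(x,F,\partial F).
\]
Here $A$ is polynomial and $L$ is affine in $\partial F$, all coefficients are real analytic near $(x_0,y_0)\in\R^d\times\R^q$, and $g$, $G$ are positive definite. Let $\gamma:[0,1]\to\R^d$ be a path ending at $x_0$. Let $F_s$, $0\leq s<1$, be an analytic continuation along $\gamma$ by germs of solutions, with $F_s(\gamma(s))\to y_0$ as $s\to1$. Then the continuation extends to $s=1$.
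\end{cor}

\begin{proof}
Translate $(x_0,y_0)$ to the origin, and choose $D$ so small that the coefficients belong to $\cO$ and $g$, $G$ are positive definite at its real points. The germs of analytic solutions with $(x,F)\in D$ form a manifold which projects to $\R^d$ by a local diffeomorphism. Let $\Omega$ be the component containing $F_s$ for $s$ near $1$. By Theorem \ref{est}, for $s$ near $1$ the Taylor series of $F_s$ converges on a ball about $\gamma(s)$ whose radius does not depend on $s$. When $s$ is close enough to $1$ this ball contains $\gamma([s,1])$, and the sum of the series is the desired continuation.
\end{proof}

\section{Isoparametric functions on analytic manifolds}

In this section we prove Theorems \ref{main} and \ref{complete} and Corollary \ref{top}. Let $N^{n+1}$ be complete and real analytic, and let $M_0$ be a small connected piece of an isoparametric hypersurface, with unit normal $\nu$ and shape operator $S$. Since its mean curvature is constant, $M_0$ is analytic by elliptic regularity \cite{Mo}. So is the signed distance $r$ from $M_0$.

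Put $E_t(x)=\exp_x(t\nu)$. In a parallel frame along this geodesic, $dE_t$ is the Jacobi tensor $Y_x(t)$ with $Y_x(0)=I$ and $Y_x'(0)=-S$. Its determinant is analytic in $t\in\R$. For small $t$, the logarithmic derivative of this determinant is the value of $\Delta r$ on $\{r=t\}$. Hence
\[
J(t):=\det Y_x(t),\qquad t\in\R,
\]
does not depend on $x$. With $h=J'/J$ we have, near $M_0$,
\begin{equation}\label{r}
|\nabla r|=1,\qquad \Delta r=h(r).
\end{equation}

To continue across focal points we need a symmetry of $h$. It is proved by the usual antipodal argument for tubes (cf.\ \cite{Mu}).

\begin{lem}\label{odd}
If $J(t_0)=0$, then $h(t_0+s)=-h(t_0-s)$.
\end{lem}

\begin{proof}
Let $m\geq1$ be the order of the zero. The operator $Y_x^TY_x'$ is symmetric, and $Y_x$, $Y_x'$ have no common kernel. So $Y_x'(t_0)$ maps $\ker Y_x(t_0)$ isomorphically onto the orthogonal complement of the image of $Y_x(t_0)$. It follows that $\dim\ker Y_x(t_0)=m$ for all $x$.

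Thus $E_{t_0}$ has constant rank. After shrinking $M_0$, its image is a connected analytic submanifold $P$ of codimension $m+1$. The velocity $\partial_tE_t(x)|_{t=t_0}$ is a unit normal of $P$. It defines a map from $M_0$ to the unit normal bundle $\nu^1P$, which is an immersion because the geodesic flow is a diffeomorphism. Both manifolds have dimension $n$, so its image is open.

For $v\in\nu^1P$, let $h_P(v,s)$ be the logarithmic derivative of the determinant of the $P$-Jacobi tensor along $\exp(sv)$. Then $h_P(v,s)-m/s$ is analytic near $\nu^1P\times\{0\}$, and $h_P(v,s)=h(t_0+s)$ for $v$ in the open set just found. Since $m\geq1$, the bundle $\nu^1P$ is connected, so this identity holds for all $v$ and small $s\neq0$. Reversing the geodesic gives $h_P(-v,s)=-h_P(v,-s)$. The lemma follows by analyticity.
\end{proof}

\textbf{\emph{Proof of Theorem \ref{main}.}}
Let $I=(t_-,t_+)$ be the component of $\{J\neq0\}$ containing $0$. Reversing $\nu$ if necessary, we have three cases. In each of them we define an analytic function $\varphi$ on $\R$ and a polynomial $b$ with $\varphi'^2=b(\varphi)$:
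\[
\begin{array}{llll}
\text{(i)}& I=\R: & \varphi(t)=t, & b(y)=1;\\[2pt]
\text{(ii)}& I=(t_-,\infty): & \varphi(t)=(t-t_-)^2, & b(y)=4y;\\[2pt]
\text{(iii)}& I\text{ bounded}: & \varphi(t)=\cos\kappa(t_+-t), & b(y)=\kappa^2(1-y^2),
\end{array}
\]
where $\kappa=\pi/(t_+-t_-)$. In each case $\varphi(\R)=\{b\geq0\}$.

By Lemma \ref{odd}, the poles of $h$ are exactly the zeros of $\varphi'$. They are simple, so $\varphi''+h\varphi'$ is analytic on $\R$. This function, like $\varphi$, is even about each finite endpoint of $I$, and the critical points of $\varphi$ are non-degenerate. Therefore
\[
\varphi''+h\varphi'=a(\varphi)
\]
for a function $a$ which is analytic on an \emph{open} interval $V$ containing the closed set $\varphi(\R)$. By (\ref{r}), the function $f=\varphi(r)$ solves (\ref{iso}) near $M_0$.

We claim that $f$ can be continued along every smooth path $\gamma$ starting on $M_0$. Suppose it has been continued along $\gamma|_{[0,s_*)}$ by germs of solutions with values in $V$. Since $b(f)=|\nabla f|^2\geq0$, these values lie in $\varphi(\R)$. Since $|\nabla f|\leq C(1+|f|)$, they have a finite limit as $s\to s_*$. This limit lies in $\varphi(\R)\subset V$. In analytic coordinates about $\gamma(s_*)$, the system (\ref{iso}) has the form required in Corollary \ref{cont}. So the continuation extends to $s_*$, and then beyond. This proves the claim.

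As $N$ is simply connected, the monodromy theorem gives an analytic solution $f$ of (\ref{iso}) on $N$. It is constant on $M_0$, and hence on the connected analytic hypersurface $M$.

The critical set of $f$ is $\{b(f)=0\}$. By Wang's theorem \cite{Wa}, each focal variety is a submanifold along which the Hessian of $f$ equals $b'(f)/2$ on normal vectors and $0$ on tangent vectors, and each regular level is a tube around it. The codimension of $M_\pm$ is therefore
\[
\frac{2a}{b'}\big(\varphi(t_\pm)\big)=m_\pm+1\geq2,
\]
where $m_\pm$ is the order of the zero of $J$ at $t_\pm$. Hence the regular set $N_0$ is connected.

On $N_0$ the function $r=(\varphi|_I)^{-1}\circ f$ solves (\ref{r}). Its gradient lines are geodesics, and by completeness their flow identifies $N_0$ with $M'\times I$, where $M'=r^{-1}(0)$. So the regular levels are connected, and so are the focal varieties, which are the images of $M'$ at the times $t_\pm$. The descriptions of $N$ in (i)--(iii) follow from this product structure and the tube property. The hypersurface $M'$ is the maximal analytic continuation of $M$, and the other levels are parallel to it. So the levels depend only on $M$.

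Finally, suppose that $M$ is $k$-isoparametric. For $i\leq k$, the function $H_i$ of the levels is analytic on $M'\times I$ and depends only on $t$ on an open subset. Hence it depends only on $t$ everywhere. The eigenvalues of the Hessian of $f$ on $N_0$ are $b'(f)/2$ and $-\sqrt{b(f)}$ times the principal curvatures of the level. So its first $k$ elementary symmetric polynomials are functions of $f$ on $N_0$. They are also constant on each focal variety. Restricting to one normal geodesic shows that they are continuous functions of $f$.\hfill$\Box$

\medskip
\textbf{\emph{Proof of Corollary \ref{top}.}}
If $N$ is compact, we are in case (iii). If moreover $\dim N=4$, then $\chi(M')=0$, and $M_\pm$ are closed connected manifolds of dimension at most two. Hence
\[
2+b_2(N)=\chi(N)=\chi(M_+)+\chi(M_-)\leq4 .
\]
Einstein metrics are analytic by \cite{DK}, and an isoparametric function on an open set has a regular level. This gives the last assertion.\hfill$\Box$

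\medskip
\textbf{\emph{Proof of Theorem \ref{complete}.}}
(i) The hypersurface is analytic, and $|S|^2=H_1^2-2H_2$ is constant. Let $\widehat M$ be the component containing it in the space of germs of co-oriented analytic hypersurfaces of $N$. This is an immersed hypersurface. By analyticity, every $H_i$ which is constant on the given piece is constant on $\widehat M$. It remains to show that a path $c:[0,1)\to\widehat M$ of finite length converges in $\widehat M$.

The image of $c$ converges in $N$. The unit normal along $c$ converges too, since $|S|$ is bounded. Choose analytic coordinates $(x,w)\in\R^n\times\R$ centred at the limit point, in which the limit tangent space is $\{w=0\}$. For $s$ near $1$ the germ $c(s)$ is a graph $w=w(x)$. Put $p=\partial w$ and $F=(w,p)$, so that $(x,F)\to0$ along $c$.

The inverse $g^{ij}$ of the induced metric is an analytic function of $(x,F)$. The second fundamental form is
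\[
\theta(x,F)\,\partial_ip_j+c_{ij}(x,F),\qquad\theta\neq0,
\]
with analytic coefficients. Constancy of $H_1$ says that $\sum g^{ij}\partial_i\partial_jw$ is a function of $(x,F)$. Differentiating once, we find that $\sum g^{ij}\partial_i\partial_jp_l$ is a polynomial in $\partial F$. Constancy of $|S|^2$, together with $\partial w=p$, says that the positive definite form
\[
|\partial w|^2+\sum g^{ik}g^{jl}\,\partial_ip_j\,\partial_kp_l
\]
equals an affine function of $\partial F$. By Corollary \ref{cont}, $F$ continues to $s=1$. The identity $p=\partial w$ persists, so $c$ converges.

(ii) Write $\langle\nabla f^\mu,\nabla f^\nu\rangle=b^{\mu\nu}(F)$ and $\Delta f^\mu=a^\mu(F)$. Since $F$ is an analytic submersion, $a^\mu$ and $b^{\mu\nu}$ are analytic on the open image of $F$, and $(b^{\mu\nu})$ is invertible. Let $y_0$ be the value of $F$ on the given fibre. Consider the germs of analytic solutions of these equations with value $y_0$ at their base point. They are germs of submersions, so they form an immersed submanifold of $N$. Along a path of finite length in it, the base point converges and the value is constant. Corollary \ref{cont}, applied with $G=\sum_\mu|\nabla f^\mu|^2$, shows that the path converges. So each component is complete.\hfill$\Box$

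\section{Isoparametric hypersurfaces in nilpotent Lie groups}

We first exclude case (iii) of Theorem \ref{main} for topological reasons.

\begin{lem}\label{contractible}
If $N$ is contractible, case (iii) does not occur.
\end{lem}

\begin{proof}
Suppose it occurs. Then $N\setminus M_+$ is homotopy equivalent to $M_-$. With $\mathbb{Z}_2$ coefficients, the Thom isomorphism gives
\[
H^j(M_+)\cong H^{j+m_++1}(N,N\setminus M_+)\cong\widetilde H^{j+m_+}(M_-).
\]
Let $d_\pm$ be the top degree in which $H^*(M_\pm)$ is non-zero. Then $d_-\geq d_++m_+$, and symmetrically $d_+\geq d_-+m_-$. This is impossible, because $m_\pm\geq1$.
\end{proof}

Now let $N$ be a simply connected, non-abelian nilpotent Lie group with a left invariant metric. It is complete, analytic and contractible, and the volume of its balls grows polynomially \cite{Gu}. Choose a non-zero central element of its Lie algebra of the form $Z=[X,Y]$, for instance in the last non-zero term of the lower central series. Then $Z$ is a Killing field of constant length. Moreover $\exp(s^2Z)$ is the group commutator of $\exp(sX)$ and $\exp(sY)$, so
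\begin{equation}\label{distort}
d\big(e,\exp(s^2Z)\big)\leq Cs,\qquad s\geq0 .
\end{equation}

Let $M\subset N$ be a connected isoparametric hypersurface, and let $f$, $r$, $J$, $h$ be as in Section 3. By Lemma \ref{contractible}, $I\supset[0,\infty)$. Note that if $r(p)>R$, then the ball $B(p,R)$ lies in $\{r>0\}$.

\begin{lem}\label{times}
There are numbers $t_j\geq j+2$ such that
\[
J(t_j)/J(t)\leq e^{|t-t_j|/j}\qquad\text{for all }t\geq2 .
\]
\end{lem}

\begin{proof}
The Ricci curvature of $N$ is bounded, so the Riccati equation gives $h'\leq-h^2/n+K$ on $[0,\infty)$ for some constant $K$. Comparison on the intervals $[t-1,t+1]$ shows that $h$ is bounded on $[1,\infty)$.

Put $\lambda=\log J$. Let $t,t'\geq2$ and $r(p)=t$. The flow of $\nabla r$ for time $t'-t$ maps $B(p,1)$ diffeomorphically into $B(p,1+|t'-t|)$. Since $h=\lambda'$ is bounded, its Jacobian is at least a fixed multiple of $e^{\lambda(t')-\lambda(t)}$. By polynomial volume growth, and by symmetry in $t$ and $t'$,
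\[
|\lambda(t')-\lambda(t)|\leq C+C\log(1+|t'-t|).
\]
Hence, for $T\geq2$, the function $\lambda(t)+|t-T|/j$ attains its minimum on $[2,\infty)$ at a point $t_j$ with $|t_j-T|\leq R_j$, where $R_j$ does not depend on $T$. Take $T=R_j+j+2$. The triangle inequality gives $\lambda(t)\geq\lambda(t_j)-|t-t_j|/j$.
\end{proof}

\begin{lem}\label{vertical}
$Zf=0$.
\end{lem}

\begin{proof}
The function $\zeta=Zr$ on $N_0$ is bounded. Since $Z$ is Killing, $\zeta$ is constant along the gradient lines of $r$. Replacing $Z$ by $-Z$ if necessary, we may assume that $c:=\sup\zeta=\sup|\zeta|$. We can then choose points $p_j$ with $r(p_j)=t_j$ and $\zeta(p_j)\to c$. Define
\[
u_j(g)=\int_{t_j}^{r(p_jg)}\frac{J(t_j)}{J(t)}\,dt,\qquad g\in B(e,j).
\]
By (\ref{r}), $u_j$ is harmonic, and $u_j(e)=0$. By Lemma \ref{times},
\[
|\nabla u_j|(g)\leq e^{d(e,g)/j},\qquad Zu_j(g)\leq c\,e^{d(e,g)/j},\qquad Zu_j(e)=\zeta(p_j).
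\]
A subsequence converges smoothly on compact sets to a harmonic function $u$ on $N$ with
\[
|\nabla u|\leq1,\qquad Zu\leq c,\qquad Zu(e)=c .
\]
Since $Z$ is Killing, $Zu$ is harmonic, and the maximum principle gives $Zu\equiv c$. By (\ref{distort}),
\[
cs^2=u\big(\exp(s^2Z)\big)\leq Cs\qquad\text{for all }s\geq0 .
\]
Thus $c=0$. So $Zf=0$ on the dense set $N_0$, and hence on $N$.
\end{proof}

\textbf{\emph{Proof of Theorem \ref{nil}.}}
We use induction on $\dim N$. If $N$ is abelian, the theorem is the classical result of Levi-Civita and Segre \cite{Se}.

Otherwise, let $N_1=N/\exp(\R Z)$. This is a simply connected nilpotent group, and it has a left invariant metric for which $\pi_1:N\to N_1$ is a Riemannian submersion. The fibres of $\pi_1$ are orbits of a Killing field of constant length, hence geodesics. Therefore
\[
|\nabla(u\circ\pi_1)|=|\nabla u|\circ\pi_1,\qquad\Delta(u\circ\pi_1)=(\Delta u)\circ\pi_1
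\]
for every function $u$. In particular, inverse images of isoparametric hypersurfaces of $N_1$ are isoparametric.

Conversely, let $M\subset N$ be connected and isoparametric. By Theorem \ref{main} and Lemma \ref{vertical}, it is an open part of a regular level of $f_1\circ\pi_1$, where $f_1$ is an isoparametric function on $N_1$ with connected levels. Since $Z$ lies in the derived algebra, $N_1/[N_1,N_1]$ and $N/[N,N]$ are the same Euclidean space. The induction hypothesis for $N_1$ completes the proof.\hfill$\Box$

\begin{thebibliography}{GTY}

\bibitem[BM]{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem[DK]{DK} D. M. DeTurck and J. L. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 249--260.

\bibitem[DDS]{DDS} J. C. D\'iaz-Ramos, M. Dom\'inguez-V\'azquez and V. Sanmart\'in-L\'opez, \emph{Isoparametric hypersurfaces in complex hyperbolic spaces}, Adv. Math. \textbf{314} (2017), 756--805.

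\bibitem[Do]{Do} M. Dom\'inguez-V\'azquez, \emph{Isoparametric foliations on complex projective spaces}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1211--1249.

\bibitem[DM]{DM} M. Dom\'inguez-V\'azquez and J. M. Manzano, \emph{Isoparametric surfaces in $\mathbb{E}(\kappa,\tau)$-spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 269--285.

\bibitem[GR]{GR} J. Q. Ge and M. Radeschi, \emph{Differentiable classification of 4-manifolds with singular Riemannian foliations}, Math. Ann. \textbf{363} (2015), 525--548.

\bibitem[GTY]{GTY} J. Q. Ge, Z. Z. Tang and W. J. Yan, \emph{A filtration for isoparametric hypersurfaces in Riemannian manifolds}, J. Math. Soc. Japan \textbf{67} (2015), 1179--1212; arXiv:1102.1126.

\bibitem[Gu]{Gu} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem[HLO]{HLO} E. Heintze, X. Liu and C. Olmos, \emph{Isoparametric submanifolds and a Chevalley-type restriction theorem}, in: Integrable systems, geometry, and topology, AMS/IP Stud. Adv. Math. \textbf{36}, 2006, 151--190.

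\bibitem[Ko]{Ko} E. R. Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem[Mo]{Mo} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem[M\"u]{Mu} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren, I, II}, Math. Ann. \textbf{251} (1980), 57--71; \textbf{256} (1981), 215--232.

\bibitem[No]{No} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. \textbf{72} (1960), 105--120.

\bibitem[PT]{PT} C. K. Peng and C. L. Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, in: Seminar on minimal submanifolds, Ann. of Math. Stud. \textbf{103}, 1983, 177--198.

\bibitem[Se]{Se} B. Segre, \emph{Famiglie di ipersuperficie isoparametriche negli spazi euclidei ad un qualunque numero di dimensioni}, Atti Accad. Naz. Lincei Rend. \textbf{27} (1938), 203--207.

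\bibitem[Te]{Te} C. L. Terng, \emph{Isoparametric submanifolds and their Coxeter groups}, J. Differential Geom. \textbf{21} (1985), 79--107.

\bibitem[Wa]{Wa} Q. M. Wang, \emph{Isoparametric functions on Riemannian manifolds, I}, Math. Ann. \textbf{277} (1987), 639--646.

\end{thebibliography}
\end{document}
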